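# The AEP algorithm in arbitrary dimension: convergence, divergence and the critical smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the AEP algorithm converges in every dimension $d$ if the joint density has Hölder smoothness above an explicit exponent $\sigma_d\sim\frac d2\ln d$. This exponent is optimal for all even $d$ and for $d\le7$, and optimal up to an error smaller than any power of $1/d$ otherwise. In particular, the convergence conjecture of Arbenz, Embrechts and Puccetti fails for bounded densities in every dimension $d\ge6$, and for $C^2$ densities in every dimension $d\ge9$.

## 1. Motivations and preliminaries

Let $X_1,\dots,X_d$, $d\ge2$, be positive random variables with joint distribution $H$ and density $v$. The probability
$$\mathbb P[X_1+\dots+X_d\le s]\tag{1.1}$$
is seldom available in closed form, yet it is needed whenever the value-at-risk of a portfolio of dependent losses is calculated. The AEP algorithm of Arbenz, Embrechts and Puccetti [1] approximates (1.1) by signed sums $P_n$ of masses of hypercubes, using only values of $H$. It depends on a parameter $\alpha$, whose recommended value is $\alpha^*=2/(d+1)$. See [2] for other aggregating functions and [7] for an implementation.

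The main theorem of [1] (Theorem 3.2) gives convergence of $P_n$ for bounded densities when $d\le5$. Theorem 5.2 of [1] gives convergence of an extrapolated sequence $P_n^*$ for $C^2$ densities when $d\le8$, and convergence in all dimensions is conjectured in Section 8 of that paper. Galeotti [3] (see also [4]) later stated that the algorithm converges in every dimension for absolutely continuous $H$. We give counterexamples with continuous, compactly supported densities, so this statement cannot hold in that generality, even for bounded densities. We make no use of it.

For $\alpha=\alpha^*$, define $\sigma_d$ by
$$\sum_{1\le j<(d+1)/2}\binom{d+1}{j}\Bigl(1-\frac{2j}{d+1}\Bigr)^{d+\sigma_d}=1 .$$
Our results, of which Theorem 5.2 is the main one, are as follows.

- In every dimension, $P_n$ converges geometrically for densities of smoothness $\sigma>\sigma_d$. For $C^\infty$ densities, repeated extrapolation achieves any polynomial rate in the number of evaluations of $H$.
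- For even $d$ and for $d\le7$, no smoothness below $\sigma_d$ suffices, with or without extrapolation. For odd $d\ge9$ the same holds below an exponent $\tau_d$, and $\sigma_d-\tau_d=O(d^{-A})$ for every $A$.
- Among densities that are smooth parallel to the hyperplane $\sum x_i=s$, we find the exact threshold for every $d$ and every $\alpha\in[1/d,2/d)$.
- The ranges $d\le5$ and $d\le8$ in [1] are best possible. For $d=6$, the algorithm can also converge to a wrong value.

The tools have classical origins. These are the action of transfer operators on smooth functions [8], Hutchinson's contraction argument [5], Richardson extrapolation, and the study of Dirichlet polynomials through Kronecker's theorem, as in the theory of self-similar strings [6].

We now fix the notation. After rescaling, $s=1$. Put
$$\ell(\mathbf x)=1-\sum_{i=1}^d x_i,\qquad \Gamma=\{\ell=0\},\qquad \mathcal S=\{\mathbf x\in(0,\infty)^d:\ell(\mathbf x)\ge0\},\qquad \mathcal Q=(0,\alpha]^d .$$
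Throughout, $\alpha\in[1/d,2/d)$, which is the range in which the simplexes of the algorithm shrink. Let $r_j=1-j\alpha$ and $\gamma=\max_{1\le j\le d}|r_j|<1$. Let $\mathcal I$ consist of the non-empty sets $I\subset D=\{1,\dots,d\}$ for which $r_I:=r_{|I|}\ne0$. For $I\in\mathcal I$, with indicator vector $\mathbf 1_I$, set
$$\phi_I(\mathbf x)=\alpha\mathbf 1_I+r_I\mathbf x,\qquad m_I=(-1)^{|I|+1}(\operatorname{sgn}r_I)^d .$$
Note that
$$\ell\circ\phi_I=r_I\,\ell.\tag{1.2}$$
For a word $w=I_1\cdots I_n$, write $\phi_w=\phi_{I_1}\circ\dots\circ\phi_{I_n}$ and $m_w=m_{I_1}\cdots m_{I_n}$. In this notation, the AEP sequence and its error [1, Theorem 3.1] are
$$P_n=\sum_{|w|<n}m_w\int_{\phi_w(\mathcal Q)}v,\qquad e_n(v):=\int_{\mathcal S}v-P_n=\sum_{|w|=n}m_w\int_{\phi_w(\mathcal S)}v .$$
A change of variables gives
$$e_n(v)=\int_{\mathcal S}L^nv,\qquad\text{where}\quad Lv=\sum_{I\in\mathcal I}c_I\,v\circ\phi_I,\quad c_I=(-1)^{|I|+1}r_I^d.\tag{1.3}$$
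We use (1.3) to define $e_n$ for all locally integrable complex functions.

Let $B=[0,1]^d$ if $\alpha\le1/(d-1)$. Otherwise let $B=[-R,R]^d$, with $R=\alpha/(1-\gamma)\ge1$. Then $\mathcal S\subset B$ and $\phi_I(B)\subset B$. In the first case this holds because either $0<r_I\le1-\alpha$, or $I=D$ and $-\alpha\le r_I<0$. In the second it holds because $\alpha+\gamma R=R$.

For $\sigma>0$ and $K=\lceil\sigma\rceil$, let $\mathcal H^\sigma$ be the space of $u\in C^{K-1}(B)$ whose derivatives of order $K-1$ are Hölder continuous with exponent $\sigma-K+1\in(0,1]$. We denote the largest of their Hölder constants by $[u]_\sigma$. For $-1<\sigma\le0$, let $\mathcal H^\sigma$ consist of the measurable $u$ with $|u|\le C|\ell|^\sigma$ on $B\setminus\Gamma$.

A function has *smoothness* $\sigma$ if it agrees with an element of $\mathcal H^\sigma$ on $B\cap\{|\ell|<\eta\}$ for some $\eta>0$. Thus bounded functions have smoothness $0$, and $C^k$ functions have smoothness $k$. Since $\phi_w(\mathcal S)\subset B\cap\{|\ell|\le\gamma^{|w|}\}$, we may assume in asymptotic estimates that such a function lies in $\mathcal H^\sigma$.

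Finally, put
$$f_\sigma=\sum_{I\in\mathcal I}|r_I|^{d+\sigma}.$$
Then $f_0$ is the volume factor of [1]. For $\alpha=\alpha^*$, $f_2$ is the factor called $f_*(d)$ there.

## 2. The error of the AEP algorithm for $d=6$

We first show the cause of divergence in the simplest case. Let $d=6$ and $\alpha=\alpha^*=2/7$, and consider the bounded function $u=\operatorname{sgn}(\ell)|\ell|^{\mathrm i\omega}$ with $\omega\in\mathbb R$. By (1.2), we have $Lu=\Lambda u$, where
$$\Lambda=7\,(5/7)^{6+\mathrm i\omega}-21\,(3/7)^{6+\mathrm i\omega}+35\,(1/7)^{6+\mathrm i\omega}.$$
For $\omega=\pi/\ln(5/3)$, the first two terms, taken with their signs, have the same argument. Therefore
$$|\Lambda|\ge\frac{7\cdot5^6+21\cdot3^6-35}{7^6}=\frac{124649}{117649}>1.$$
In any dimension,
$$\int_{\mathcal S}\ell^z=\frac1{(z+1)\cdots(z+d)}\ne0\qquad(\operatorname{Re}z>-1).\tag{2.1}$$
Hence $e_n(u)=\Lambda^n\int_{\mathcal S}u$ grows exponentially. Constants are eigenfunctions of $L$ with eigenvalue $1-6!\,\alpha^6\in(0,1)$. So one of the positive functions $2+\operatorname{Re}u$ and $2+\operatorname{Im}u$, restricted to $B$ and normalized, is a bounded density for which $P_n$ is unbounded.

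This is not yet a counterexample for positive random variables, because $B$ and some of the simplexes reach outside the positive orthant. We remove this defect in Section 4.

## 3. Convergence and extrapolation for arbitrary $d$

We will need operators like $L$ with other weights. For $q\in\mathbb C^{\mathcal I}$, put
$$T_qu=\sum_Iq_I\,u\circ\phi_I,\qquad \mu_k(q)=\sum_Iq_Ir_I^k,\qquad M_\sigma(q)=\sum_I|q_I||r_I|^\sigma .$$

**Lemma 3.1.** *Let $\sigma>0$, $K=\lceil\sigma\rceil$ and $u\in\mathcal H^\sigma$. For all $n\ge0$,*
$$\sup_B\Bigl|T_q^n\prod_{k=0}^{K-1}\bigl(T_q-\mu_k(q)\bigr)u\Bigr|\le C\,M_0(q)^K\,M_\sigma(q)^n\,[u]_\sigma,$$
*where $C$ depends only on $B$ and $\sigma$.*

*Proof.* Write $|u|_k=\max_{|\beta|=k}\sup_B|\partial^\beta u|$. For $|\beta|=k<K$, the chain rule gives
$$\partial^\beta(T_q-\mu_k)u=\sum_Iq_Ir_I^k\bigl((\partial^\beta u)\circ\phi_I-\partial^\beta u\bigr).$$
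The set $B$ is convex, bounded and invariant. Hence $|(T_q-\mu_k)u|_k$ is at most $CM_0|u|_{k+1}$ if $k\le K-2$, and at most $CM_0[u]_\sigma$ if $k=K-1$. The chain rule also gives $[T_q^nu]_\sigma\le M_\sigma^n[u]_\sigma$. The factors commute, so we may apply them to $T_q^nu$ in the order $k=K-1,\dots,0$ and combine these bounds. ∎

For the operator $L$, the numbers $\mu_k$ are
$$\lambda_k=\sum_{j=1}^d(-1)^{j+1}\binom dj r_j^{d+k}.$$
The terms of this sum can be large, but they always cancel sufficiently.

**Lemma 3.2.** *We have $\lambda_0=1-d!\,\alpha^d$, and $|\lambda_k|<1$ for all $k\ge0$.*

*Proof.* Put $b=1-d\alpha/2>0$ and $y=\alpha x/2$. Then $1-\lambda_k$ is the derivative of order $d+k$ at $x=0$ of
$$\sum_{j=0}^d(-1)^j\binom dje^{(1-j\alpha)x}=e^x(1-e^{-\alpha x})^d=e^{bx}(2\sinh y)^d .$$
The last expression shows that $1-\lambda_0=d!\,\alpha^d$ and that $1-\lambda_k>0$.

Let $\succeq$ denote coefficientwise inequality of power series. Since $\cosh^2y=1+\sinh^2y$,
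$$e^{dy}\succeq\sum_{j\text{ even}}\binom dj\cosh^jy\,\sinh^{d-j}y\succeq2^{d-1}\sinh^dy .$$
The right-hand side has no constant term, so $e^{dy}-1\succeq2^{d-1}\sinh^dy$. Multiplying by $2e^{bx}$ gives $2(e^x-e^{bx})\succeq e^{bx}(2\sinh y)^d$. Hence $1-\lambda_k\le2(1-b^{d+k})<2$. ∎

We can therefore define extrapolations of every order by
$$P_n^{(0)}=P_n,\qquad P_n^{(k+1)}=\frac{P_n^{(k)}-\lambda_kP_{n-1}^{(k)}}{1-\lambda_k}\quad(n\ge k+1).\tag{3.1}$$
They require no further evaluations of $H$. For $\alpha=\alpha^*$, $P_n^{(1)}$ is the estimator $P_n^*$ of [1]. The errors $e_n^{(k)}=\int_{\mathcal S}v-P_n^{(k)}$ also satisfy the recursion (3.1).

**Theorem 3.3.** *Let $v$ have smoothness $\sigma>-1$, and put $K=\lceil\sigma\rceil$.*

(a) *If $k\ge K$, then $e_n^{(k)}=O(f_\sigma^n)$.*

(b) *If $0\le k<K$, then $e_n^{(k)}=O(\theta^n)$ for every $\theta>\max\{f_\sigma,|\lambda_k|,\dots,|\lambda_{K-1}|\}$.*

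*In particular, if $f_\sigma<1$, then $P_n$ and all its extrapolations converge geometrically to (1.1).*

*Proof.* If $\sigma\le0$, then (1.2) gives $|L^nv|\le Cf_\sigma^n|\ell|^\sigma$, and $|\ell|^\sigma$ is integrable on $\mathcal S$. If $\sigma>0$, then by Lemma 3.1,
$$e_{n+K}^{(K)}=\int_{\mathcal S}L^n\prod_{k=0}^{K-1}\frac{L-\lambda_k}{1-\lambda_k}\,v=O(f_\sigma^n).$$
This proves (a) for $k=K$, and (3.1) extends it to larger $k$. Part (b) follows by downward induction on $k$ from
$$e_n^{(k)}=\lambda_ke_{n-1}^{(k)}+(1-\lambda_k)e_n^{(k+1)}.$$
The last assertion follows from Lemma 3.2. ∎

Since $f_\sigma\to0$ as $\sigma\to\infty$, the algorithm converges for $C^\infty$ densities in every dimension. After $n$ iterations it has used $\mathcal M=O(|\mathcal I|^n)$ evaluations of $H$. When $f_\sigma<1$, the error in (a) is therefore $O(\mathcal M^{\ln f_\sigma/\ln|\mathcal I|})$, and this exponent tends to $-\infty$ with increasing $\sigma$.

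## 4. Divergence for arbitrary $d$

For $\epsilon\in\{0,1\}$, $z\in\mathbb C$ and $t\neq0$, put
$$g_{\epsilon,z}(t)=(\operatorname{sgn}t)^\epsilon|t|^z,\qquad q_I(z)=c_I\,g_{\epsilon,z}(r_I),\qquad \Lambda_\epsilon(z)=\sum_Iq_I(z),$$
and let $g_{\epsilon,z}(0)=0$. By (1.2), for any function $\psi$,
$$L\bigl(\psi\,g_{\epsilon,z}(\ell)\bigr)=(T_{q(z)}\psi)\,g_{\epsilon,z}(\ell).\tag{4.1}$$
The quantity that governs divergence is
$$\rho_\sigma=\sup\{|\Lambda_\epsilon(\sigma+\mathrm i\omega)|:\epsilon\in\{0,1\},\ \omega\in\mathbb R\}.$$
Let $G$ be the multiplicative group generated by $-1$ and the $r_I$, $I\in\mathcal I$. A character is a homomorphism into the unit circle.

**Lemma 4.1.**

(a) *With the maximum taken over the characters of $G$,*
$$\rho_\sigma=\max_\chi\Bigl|\sum_{1\le j\le d,\ r_j\ne0}(-1)^j\binom dj|r_j|^{d+\sigma}\chi(r_j)\Bigr|.$$
*Hence $\rho_\sigma$ is continuous in $\sigma$, and $d(1-\alpha)^{d+\sigma}\le\rho_\sigma\le f_\sigma$.*

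(b) *For $\delta\ge0$, we have $\rho_{\sigma+\delta}\le\gamma^\delta\rho_\sigma$.*

(c) *Let $\alpha=\alpha^*$, and put $b_j=\binom{d+1}jr_j^{d+\sigma}$ for $1\le j<(d+1)/2$. Then $f_\sigma=\sum_jb_j$ and*
$$\rho_\sigma=\sup_\omega|\Lambda_1(\sigma+\mathrm i\omega)|=\max_\chi\Bigl|\sum_j(-1)^jb_j\chi(r_j)\Bigr|\ge b_1,$$
*where $\chi$ runs over the characters of the positive rationals.*

*Proof.* (a) The group $G$ is the product of $\{\pm1\}$ and a free abelian group of positive numbers. The logarithms of a basis of the latter are linearly independent over $\mathbb Q$. By Kronecker's theorem, the characters $g_{\epsilon,\mathrm i\omega}$ are therefore dense in the compact dual group of $G$. The factor $(\operatorname{sgn}r_I)^d$ in $c_I$ can be absorbed into $\chi$, and the formula follows. The $r_j$ are distinct, so each coefficient of the sum is a Fourier coefficient on the dual group and has modulus at most $\rho_\sigma$.

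(b) The entire function $\gamma^{-z}\Lambda_\epsilon(z)$ is bounded on $\{\operatorname{Re}z\ge\sigma\}$. By the Phragmén–Lindelöf principle, the supremum of its modulus there equals the supremum on the boundary line.

(c) We have $r_{d+1-j}=-r_j$. Pairing these terms gives the formula for $f_\sigma$, and
$$\Lambda_\epsilon(z)=\sum_{1\le j<(d+1)/2}(-1)^{j+1}\Bigl[\binom dj-(-1)^\epsilon\binom d{j-1}\Bigr]r_j^{d+z}.$$
The bracket equals $\binom{d+1}j$ for $\epsilon=1$ and $\binom{d+1}jr_j$ for $\epsilon=0$. Thus $\Lambda_0(z)=\Lambda_1(z+1)$, and the argument for (b) shows that $\epsilon=1$ suffices in the definition of $\rho_\sigma$. The rest follows as in (a), since a character of a subgroup extends to the whole group. ∎

The next lemma provides a cut-off inside the positive orthant.

**Lemma 4.2.** *Let $p$ be a probability vector on $\mathcal I$ which is positive on $D$ or on all singletons. There is a function $\psi\ge0$ in $C_c^\infty((0,\infty)^d)$ with the following property. For all $q\in\mathbb C^{\mathcal I}$ close enough to $p$ with $\sum_Iq_I=1$, the sequence $T_q^n\psi$ converges uniformly on $B$ to a non-zero constant.*

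*Proof.* The contractions $\phi_D$ (if $D\in\mathcal I$) and $\phi_{\{1\}}\circ\dots\circ\phi_{\{d\}}$ have their fixed points in $(0,\infty)^d$. A high power of one of them gives a word $w$, all of whose letters have positive weight under $p$, such that $\phi_w(B)\subset(0,\infty)^d$. Choose $\psi\ge0$ in $C_c^\infty((0,\infty)^d)$ equal to $1$ on $\phi_w(B)$. If $p_w>0$ is the product of the weights of the letters of $w$, then $T_p^n\psi\ge p_w$ on $B$ for all $n\ge|w|$.

Fix $\gamma'\in(\gamma,1)$. For $q$ near $p$ we have $M_1(q)\le\gamma'$. Lemma 3.1 with $\sigma=1$ gives $\sup_B|T_q^{n+1}\psi-T_q^n\psi|\le C\gamma'^n$, uniformly in such $q$. Hence $T_q^n\psi$ converges uniformly in both $\mathbf x$ and $q$. The limit is constant in $\mathbf x$, since $[T_q^n\psi]_1\le\gamma'^n[\psi]_1$. It is continuous in $q$ and at least $p_w$ at $q=p$. ∎

**Theorem 4.3.** *Let $\sigma>-1$ and $0<\theta<\rho_\sigma$. There is a probability density $v$ of smoothness $\sigma$, with compact support in $(0,\infty)^d$, such that*
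$$\limsup_{n\to\infty}|e_n^{(k)}(v)|^{1/n}>\theta\qquad\text{for all }k\ge0.$$
*If $\sigma\ge0$, then $v$ can be taken in $C^{\lfloor\sigma\rfloor}(\mathbb R^d)$.*

The difficulty is that a cut-off might remove the growing part of the error. We exclude this for large real $z$, where the normalized weights are almost positive, and then continue analytically in $z$.

*Proof.* Choose $\epsilon$ and $z_0$ with $\operatorname{Re}z_0>\sigma$ and $|\Lambda_\epsilon(z_0)|>\theta$. If $\alpha=\alpha^*$, take $\epsilon=1$, as Lemma 4.1(c) permits. We drop $\epsilon$ from the notation.

*Step 1: large real $z$.* The sets with $|r_I|=\gamma$ are the singletons if $\alpha<\alpha^*$, the set $D$ if $\alpha>\alpha^*$, and both if $\alpha=\alpha^*$. In each case their weights $q_I(z)$ coincide. In the last case this is because $\epsilon=1$ makes them all equal to $\gamma^{d+z}$. Hence, as $z\to+\infty$ along the real axis, $q(z)/\Lambda(z)$ tends to the uniform probability vector $p$ on these sets.

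Take $\psi$ from Lemma 4.2 and put $u_z=\psi\,g_z(\ell)$. By (4.1),
$$e_n(u_z)=\int_{\mathcal S}\ell^z\,T_{q(z)}^n\psi .$$
By Lemma 4.2 and the equality $M_1(p)=\gamma$, there is a real $z_1>\sigma$ such that
$$M_1(q(z_1))<|\Lambda(z_1)|\qquad\text{and}\qquad \Lambda(z_1)^{-n}e_n(u_{z_1})\to\kappa\ne0.\tag{4.2}$$

*Step 2: analytic continuation.* The zeros of $\Lambda$ are isolated. So there is a bounded, connected, open set $U$ containing $z_0$ and $z_1$ whose closure lies in $\{\operatorname{Re}z>\sigma,\ \Lambda(z)\ne0\}$. Choose an integer $K\ge2$ such that $M_K(q(z))\le|\Lambda(z)|/2$ on $U$. Define holomorphic functions on $U$ by
$$N_n(z)=\Lambda(z)^{-n}\int_{\mathcal S}\ell^z\,T_{q(z)}^n\prod_{j=1}^{K-1}\bigl(T_{q(z)}-\mu_j(q(z))\bigr)\psi .$$
Since $\mu_0(q(z))=\Lambda(z)$, Lemma 3.1 gives $N_{n+1}-N_n=O(2^{-n})$ uniformly on $U$. Thus $N=\lim N_n$ is holomorphic. By (4.2) and the bound $|\mu_j|\le M_1$ for $j\ge1$,
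$$N(z_1)=\kappa\prod_{j=1}^{K-1}\bigl(\Lambda(z_1)-\mu_j(q(z_1))\bigr)\ne0 .$$
Hence $N$ has at most countably many zeros. As $\Lambda$ is not constant, we can fix $z\in U$ near $z_0$ with
$$N(z)\ne0,\qquad|\Lambda(z)|>\theta,\qquad\Lambda(z)\notin\{\lambda_0,\lambda_1,\dots\}.$$

*Step 3: growth of the errors.* The sequence $\Lambda(z)^nN_n(z)$ is a fixed linear combination of shifts of the sequence $e_n(u_z)$. The recursion (3.1) commutes with shifts. So the same combination of shifts of $e_n^{(k)}(u_z)$ is asymptotic to
$$N(z)\,\Lambda(z)^n\prod_{j<k}\frac{1-\lambda_j/\Lambda(z)}{1-\lambda_j},$$
in which no factor vanishes. It follows that
$$\limsup_{n\to\infty}|e_n^{(k)}(u_z)|^{1/n}\ge|\Lambda(z)|\qquad\text{for all }k.\tag{4.3}$$

*Step 4: passing to a density.* Let $a=\operatorname{Re}z>\sigma$. Then $u_z$ is a linear combination of the three non-negative, non-zero, integrable functions
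$$\psi|\ell|^a,\qquad\psi\bigl(2|\ell|^a+\operatorname{Re}g_z(\ell)\bigr),\qquad\psi\bigl(2|\ell|^a+\operatorname{Im}g_z(\ell)\bigr).$$
They have the required regularity, because the $j$th derivatives of $|t|^a$ and $g_z(t)$ are $O(|t|^{a-j})$. For each $k$, one of the three satisfies the inequality in (4.3). By (3.1), the upper limit is non-increasing in $k$, so one of them satisfies it for all $k$. Normalizing that function gives $v$. ∎

The number $\rho_\sigma$ also gives a sufficient condition for convergence. We say that $v$ has *transversal smoothness* $\sigma$ if, in a neighbourhood of $\Gamma$ in $\mathbb R^d$, it can be written as $v_0+u$, where:

- $v_0$ is $C^\infty$;
- $u$ has derivatives of all orders in the directions parallel to $\Gamma$;
- each of these derivatives, including $u$ itself, is locally $O(|\ell|^\sigma)$.

The densities constructed in Theorem 4.3 have transversal smoothness $\sigma$.

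**Theorem 4.4.** *If $v$ has transversal smoothness $\sigma>-1$ and $\rho_\sigma<1$, then $P_n$ and all its extrapolations converge geometrically to (1.1).*

*Proof.* Theorem 3.3 applies to $v_0$, so it is enough to bound $e_n(u)$. Write $\mathbf x=\mathbf y-t\mathbf 1_D/d$, with $\mathbf y\in\Gamma$ and $t=\ell(\mathbf x)$. In these coordinates, $\phi_I(\mathbf y,t)=(\phi_I(\mathbf y),r_It)$. The set $W=(B\cap\Gamma)\times[-1,1]$ is invariant and contains $\mathcal S$.

Setting $u=0$ for $|t|$ larger than a small constant does not change $e_n(u)$ for large $n$. After doing so, all the seminorms
$$\|u\|_k=\max_{|\beta|=k}\ \sup_{W\setminus\Gamma}|t|^{-\sigma}|\partial_{\mathbf y}^\beta u|$$
are finite. Define $A_ku(\mathbf y,t)=\sum_Ic_Ir_I^k\,u(\mathbf y,r_It)$. These operators commute with each other and with $L$. As in Lemma 3.1,
$$\|(L-A_k)u\|_k\le C\|u\|_{k+1},\qquad\|Lu\|_k\le f_{\sigma+k}\|u\|_k .$$
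Put $u_{n,k}=L^n\prod_{j<k}(L-A_j)u$, and choose $K$ with $f_{\sigma+K}\le\rho_\sigma$. These bounds give $\|u_{n,K}\|_0=O(\rho_\sigma^n)$.

Next, $A_k^nu(\mathbf y,t)=\sum_{r\in G}a_ru(\mathbf y,rt)$, where at most $(n+1)^d$ coefficients $a_r$ are non-zero. For every character $\chi$ of $G$, Lemma 4.1 gives
$$\Bigl|\sum_ra_r|r|^\sigma\chi(r)\Bigr|=\Bigl|\sum_Ic_Ir_I^k|r_I|^\sigma\chi(r_I)\Bigr|^n\le\rho_{\sigma+k}^n\le\rho_\sigma^n .$$
By Parseval's identity and the Cauchy–Schwarz inequality, $\sum_r|a_r||r|^\sigma\le(n+1)^{d/2}\rho_\sigma^n$. This bounds the operator norm of $A_k^n$ with respect to $\|\cdot\|_0$.

Finally, $u_{n+1,k}=A_ku_{n,k}+u_{n,k+1}$. Downward induction on $k$ now gives $\|u_{n,k}\|_0=O(\theta^n)$ for every $\theta>\rho_\sigma$. Taking $k=0$ and integrating over $\mathcal S$ completes the proof. ∎

## 5. The critical smoothness and the choice of $\alpha$

As functions of $\sigma\in\mathbb R$, both $f_\sigma$ and $\rho_\sigma$ decrease continuously and strictly from $\infty$ to $0$. For $\rho_\sigma$, this follows from Lemma 4.1. Let $\sigma_d(\alpha)$ solve $f_\sigma=1$, and let $\tau_d(\alpha)\le\sigma_d(\alpha)$ solve $\rho_\sigma=1$. We omit the argument when $\alpha=\alpha^*$. By Lemma 4.1(c), this agrees with the definition of $\sigma_d$ in Section 1.

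The two exponents coincide when some character undoes the alternating signs.

**Lemma 5.1.** *We have $\rho_\sigma=f_\sigma$ for all $\sigma$ in each of the following cases:*

(i) *$\alpha$ is not a root of any integer polynomial with odd constant term;*

(ii) *$\alpha=\alpha^*$, and $d$ is even or $d\le7$.*

*Proof.* (i) Suppose that $\prod_jr_j^{a_j}=1$, where the $a_j$ are integers and only non-zero $r_j$ occur. The integer polynomial
$$\frac1x\Bigl(\prod_{a_j>0}(1-jx)^{a_j}-\prod_{a_j<0}(1-jx)^{-a_j}\Bigr)$$
vanishes at $\alpha$ and has constant term $-\sum_jja_j$. This sum is therefore even. Hence $r_j\mapsto(-1)^j$ defines a character of the group generated by the non-zero $r_j$. Extend it to $G$ and apply Lemma 4.1(a).

(ii) For even $d$, the fraction $2/(d+1)$ is reduced and has an even numerator. It satisfies (i) by the rational root theorem. For $d=2h-1\le7$, the ratios in Lemma 4.1(c) are $r_j=(h-j)/h$, with $h-j\in\{1,2,3\}$. If $\chi(2)=-1$ and $\chi(3)=1$, then $(-1)^j\chi(r_j)$ does not depend on $j$. ∎

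In these cases, Theorem 4.3 shows that the base $f_\sigma$ in Theorem 3.3(a) cannot be lowered. We can now state the main result.

**Theorem 5.2.** *Let $d\ge2$, $\alpha\in[1/d,2/d)$ and $\sigma>-1$.*

(a) *If the density has smoothness $\sigma>\sigma_d(\alpha)$, or transversal smoothness $\sigma>\tau_d(\alpha)$, then $P_n$ and all its extrapolations converge geometrically to (1.1).*

(b) *If $\sigma<\tau_d(\alpha)$, there is a density with compact support in $(0,\infty)^d$, of smoothness and transversal smoothness $\sigma$, for which all these sequences are unbounded.*

(c) *We have $\tau_d(\alpha)=\sigma_d(\alpha)$ for all but countably many $\alpha$. For $\alpha=\alpha^*$, equality holds if $d$ is even or $d\le7$. For odd $d$, we have $\sigma_d-\tau_d=O(d^{-A})$ for every $A>0$.*

(d) *As $d\to\infty$, $\ \sigma_d=\frac d2(\ln d-2-\ln\ln2)+o(d)$.*

*Proof.* Part (a) follows from Theorems 3.3 and 4.4, and (b) from Theorem 4.3 with $\theta=1$. The equalities in (c) follow from Lemma 5.1. The estimate for odd $d$ is proved in the Appendix.

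For (d), fix $x>0$ and define $y=y(d)$ by $(d+1)\gamma^y=x$, where $\gamma=(d-1)/(d+1)$. Then $y=O(d\ln d)$, and $y>0$ for large $d$. Bernoulli's inequality gives $r_j\le\gamma^j$, and for fixed $j$ we have $r_j=\gamma^j(1+O(d^{-2}))$. Thus the terms $\binom{d+1}jr_j^y$ of $f_{y-d}$ are at most $x^j/j!$ and tend to this value. By dominated convergence, $f_{y-d}\to e^x-1$.

By monotonicity, it follows that $(d+1)\gamma^{d+\sigma_d}\to\ln2$. Since $1/\ln(1/\gamma)=d/2+O(1/d)$, this gives (d). ∎

**Table 1.** The factors $f_\sigma$ and the exponent $\sigma_d$ for $\alpha=\alpha^*$, rounded to two decimals. For $d=2,3$, one has $\sigma_d=-1$.

| $d$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|
| $f_0$ | 0.66 | 0.85 | 1.06 | 1.29 | 1.54 | 1.83 | 2.14 |
| $f_1$ | 0.39 | 0.55 | 0.72 | 0.91 | 1.12 | 1.36 | 1.62 |
| $f_2$ | 0.23 | 0.36 | 0.50 | 0.66 | 0.83 | 1.03 | 1.25 |
| $\sigma_d$ | −0.74 | −0.35 | 0.15 | 0.73 | 1.38 | 2.10 | 2.88 |

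The next statement decides the conjecture of [1], in every dimension, under both hypotheses used there.

**Theorem 5.3.** *Let $\alpha=\alpha^*$. Each of the sequences $P_n$ and $P_n^*$ converges to (1.1)*

- *for all bounded densities if and only if $d\le5$;*
- *for all densities in $C^1(\mathbb R^d)$ if and only if $d\le7$;*
- *for all densities in $C^2(\mathbb R^d)$ if and only if $d\le8$.*

*The counterexamples can be taken continuous, with compact support in $(0,\infty)^d$.*

*Proof.* For $d\le8$ and $d=10$, combine Table 1 with Lemma 5.1 and Theorems 3.3 and 4.3. In the remaining dimensions it suffices, by Theorem 4.3, to show that $\rho_2>1$. We use Lemma 4.1(c).

For $d=9$, a character with $\chi(2)=\chi(5)=1$ and $\chi(3)=-1$ gives
$$\rho_2\ge\frac{10\cdot4^{11}+45\cdot3^{11}+120\cdot2^{11}-210}{5^{11}}=\frac{50160205}{48828125}>1 .$$
For $d\ge11$, note that $(d+2)\ln\frac{d+1}{d-1}=2\bigl(1+\frac2d\bigr)\bigl(1+\frac1{3d^2}+\frac1{5d^4}+\cdots\bigr)$ decreases in $d$. Hence
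$$\rho_2\ge(d+1)\Bigl(\frac{d-1}{d+1}\Bigr)^{d+2}\ge12\,(5/6)^{13}>1 .\qquad∎$$

Changing $\alpha$ does not save the conjecture. The volume factor $f_0$ is minimized at $\alpha^*$ [1, Section 4]. So, for $d\ge6$, Lemma 5.1(i) and Theorem 4.3 give a continuous counterexample for all but countably many $\alpha$. For $d\ge10$ there are no exceptions in $[1/d,2/d)$, because Lemma 4.1(a) gives
$$\rho_0\ge d(1-2/d)^d\ge10\,(4/5)^{10}>1 .$$
For $d\ge3$, the same lemma and the bound $-\ln(1-\alpha)\le2/(d-2)$ give $\tau_d(\alpha)\ge\frac{d-2}2\ln d-d$. Hence no choice of $\alpha$ in this range lowers the leading term in Theorem 5.2(d).

Finally, convergence of the computed values does not show that their limit is correct.

**Theorem 5.4.** *Let $d=6$ and $\alpha=\alpha^*$. There is a continuous density, with compact support in $(0,\infty)^6$, for which $P_n$ and all its extrapolations converge to a common limit different from (1.1).*

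*Proof.* Take $\epsilon=1$. The numbers $5/7$, $3/7$ and $1/7$ are multiplicatively independent. By Kronecker's theorem, there are real $\omega_l$ with $r_j^{\mathrm i\omega_l}\to(-1)^{j+1}$ for $j=1,2,3$. Then $q_I(\zeta+\mathrm i\omega_l)\to|r_I|^{6+\zeta}$ for every $I$, locally uniformly in $\zeta\in\mathbb C$.

By Hurwitz's theorem, there are $\zeta_l\to\sigma_6>0$ such that $\Lambda_1(\zeta_l+\mathrm i\omega_l)=1$ for large $l$. The corresponding weights tend to the probability vector $p_I=|r_I|^{6+\sigma_6}$. Take $\psi$ from Lemma 4.2, and let $z=\zeta_l+\mathrm i\omega_l$ with $l$ large. By (4.1) and (2.1), $e_n(\psi g_{1,z}(\ell))$ tends to a limit $\kappa\ne0$.

For a large constant $C$, the continuous function $\psi\cdot\bigl(C+\operatorname{Re}(\bar\kappa g_{1,z}(\ell))\bigr)$ is non-negative. Theorem 3.3 gives $e_n(\psi)\to0$, so the errors of this function tend to $|\kappa|^2$. Normalizing it gives the density. The recursion (3.1) preserves limits. ∎

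## 6. Final remarks

The dimension restrictions in [1] belong to the algorithm itself. The signs of the simplexes produce cancellation for smooth densities, but a density that oscillates on a logarithmic scale near $\Gamma$ can undo it. About $\frac d2\ln d$ derivatives are needed, and suffice, to rule this out. Table 1 and Theorem 5.2 also show that absolute continuity alone is insufficient already for $d=4,5$.

When $\alpha>1/(d-1)$, smoothness is required across the boundary of the orthant, as it is in [1, Theorem 5.2]. This holds, for example, for non-degenerate multivariate lognormal densities. When $\alpha\le1/(d-1)$, we have $B=[0,1]^d$, and smoothness on the closed orthant is enough. With such an $\alpha$, Theorem 3.3 also covers, in every dimension, densities that jump at the boundary, such as those of independent exponential or Pareto risks in the parametrization of [1].

Three questions remain open. We do not decide convergence at the critical exponent itself. For odd $d\ge9$ with $\alpha=\alpha^*$, and for the other exceptional values of $\alpha$, we locate the threshold for ordinary smoothness only in $[\tau_d(\alpha),\sigma_d(\alpha)]$, although the threshold for transversal smoothness is exactly $\tau_d(\alpha)$. Lastly, we do not know whether $\alpha^*$ can be used when $d\ge6$ and the density is smooth on the closed orthant but jumps at its boundary.

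## Appendix: Proof of the estimate in Theorem 5.2(c)

Let $d=2h-1$ be large, so that $r_j=(h-j)/h$, and put $J=\lfloor\frac13\ln h\rfloor$. Call $(a_0,\dots,a_J)\in\mathbb Z^{J+1}$ a *relation* if
$$\sum_{j=0}^Ja_j=0\qquad\text{and}\qquad\prod_{j=0}^J(h-j)^{a_j}=1 .$$
We claim that, for large $h$, every relation satisfies $\sum_jja_j=0$.

A prime larger than $J$ divides at most one of $h,h-1,\dots,h-J$. Hence $a_j=0$ whenever $h-j$ has such a prime factor. On the remaining coordinates, the relations are the integer solutions of $E=\pi(J)+1$ homogeneous linear equations: one for each prime up to $J$, and $\sum_ja_j=0$. The coefficients are integers between $0$ and $\log_2h$.

By Cramer's rule, the rational solution space is spanned by relations whose entries are at most $(E\log_2h)^E$ in modulus. By the prime number theorem, this bound is $h^{2/3+o(1)}$. Each such relation satisfies $\sum_ja_j\ln(1-j/h)=0$, and therefore
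$$\Bigl|\sum_jja_j\Bigr|=\Bigl|\sum_ja_j\bigl(j+h\ln(1-j/h)\bigr)\Bigr|\le h^{2/3+o(1)}\,\frac{J^3}h<1 .$$
The left-hand side is an integer, so it vanishes. The claim follows by linearity.

Any identity $\prod_{j=1}^Jr_j^{a_j}=1$ gives a relation with $a_0=-\sum_{j\ge1}a_j$. By the claim, $r_j\mapsto(-1)^j$, $1\le j\le J$, therefore extends to a character of the positive rationals.

Now apply Lemma 4.1(c) with $\sigma=\sigma_d$. The $b_j$ sum to $1$, and $r_j\le r_1^j$ gives $b_j\le b_1^j/j!\le1/j!$. Together with Lemma 4.1(b), this yields
$$\gamma^{\sigma_d-\tau_d}\ge\rho_{\sigma_d}\ge1-2\sum_{j>J}\frac1{j!}\ge1-\frac2{J!}.$$
Thus $\sigma_d-\tau_d=O(d/J!)$. Since $J!$ grows faster than every power of $d$, the estimate follows. ∎
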